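\documentclass[a4paper]{article}

\usepackage{amssymb}
\usepackage{amsthm}
\usepackage{amsmath}
\usepackage{fullpage}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\theoremstyle{definition}
\newtheorem{remark}{Remark}

\newcommand{\EE}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\NN}{\mathbb{N}^{d}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\z}{\mathbf{0}}
\newcommand{\1}{\mathbf{1}}
\newcommand{\x}{\mathbf{x}}
\newcommand{\y}{\mathbf{y}}
\newcommand{\e}{\mathbf{e}}
\newcommand{\ef}{\mathbf{f}}
\newcommand{\g}{\mathbf{g}}
\newcommand{\q}{\mathbf{q}}
\newcommand{\ba}{\mathbf{a}}
\newcommand{\bu}{\mathbf{u}}
\newcommand{\bv}{\mathbf{v}}
\newcommand{\w}{\mathbf{w}}
\newcommand{\M}{\mathbf{M}}
\newcommand{\I}{\mathbf{I}}
\newcommand{\X}{\mathbf{X}}
\newcommand{\Z}{\mathbf{Z}}
\newcommand{\bmu}{\boldsymbol{\mu}}
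\newcommand{\bnu}{\boldsymbol{\nu}}
\newcommand{\bet}{\boldsymbol{\eta}}
\newcommand{\bbeta}{\boldsymbol{\beta}}
\newcommand{\bka}{\boldsymbol{\kappa}}
\newcommand{\bpi}{\boldsymbol{\pi}}
\newcommand{\eps}{\varepsilon}
\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}

\begin{document}

\title{The reach of the $Q$-process: conditioning the multitype Galton-Watson process on an arbitrary late event}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We condition a multitype Galton-Watson process on an arbitrary event which depends only on the generations $n,n+1,\ldots$ and implies that extinction occurs after time $n$. In the critical case with finite variance, we prove that the first $k$ generations are within total variation distance $C(k/n)\log(e/p)$ of the $Q$-process, where $p$ is the probability of the event given survival to time $n$. Every such conditioning with $p=e^{-o(n)}$ therefore leads to the $Q$-process, and this is also true in the noncritical cases. The bound has the right order for every critical process with an exponential moment, and the conclusion fails if the second moment is replaced by any lower one. With no moment beyond the mean, the $Q$-process still arises from every late event which is at least as likely as extinction at time $n$, and from reaching any accessible set.
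\end{abstract}

\section{Introduction}

The $Q$-process of a multitype Galton-Watson (GW) process $(\X_k)_{k\ge0}$ describes its first generations when extinction is known to occur, but only after a very distant time $n$ (\cite{Naka78}). Other ways of forcing a long life produce the same limit, and P\'enisson \cite{Pen16} set out to find which ones do. She proved that $\{\X_n\neq\z\}$ can be replaced by $\{\X_n\in S\}$ for a fixed set $S$, which in the critical case has to be finite or cofinite. For a critical monotype process with finite variance, Abraham and Delmas \cite{AD14} allow $\{X_n=y_n\}$ with $y_n=o(n^2)$, using local limit theorems of Nagaev and Vakhtel (see \cite{NV06}). Larger populations can give other limits: see \cite{ABD20} for geometric offspring and \cite{AD19} for noncritical processes. Each of these results concerns one family of events and rests on precise asymptotics for their probabilities. We show that the nature of the event plays no role, and that a crude lower bound on its probability is enough.

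Call an event $A$ \emph{$n$-late} if it depends only on $\X_n,\X_{n+1},\ldots$ and implies that extinction occurs after time $n$. Its \emph{cost} is $L(A)=\log(e/p)$, where $p$ is its probability given such an extinction. Let $d_k(A)$ be the total variation distance between the first $k$ generations of the process conditioned on $A$ and those of the $Q$-process. Our main result, Theorem \ref{thm:main} in Section \ref{sec:main}, states that for a critical process with finite variance
\[
d_k(A)\le C\,\frac{k}{n}\,L(A)\qquad\text{for all } 1\le k\le n \text{ and all $n$-late events } A .
\]
A conditioning of cost $L$ at time $n$ thus cannot be told from mere survival during the first $o(n/L)$ generations, and every conditioning of cost $o(n)$ leads to the $Q$-process. To our knowledge both statements are new even for one type. The noncritical cases are much easier and are included in the theorem.

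The proof uses no local limit theorem and no aperiodicity. Criticality reduces the problem to comparing the probabilities of the same event at two consecutive times, an idea that comes from \cite{AD14}. We first show that the laws of $\X_m$ and $\X_{m+1}$ are $O(1/m)$-close, uniformly over initial populations of any size with nearly typical type proportions. We then turn this additive estimate into a multiplicative one with an exponentially small error, analogous to Hamilton's estimates for the heat equation \cite{Ham93}. For this we adapt the commutation argument behind the zero-two law (\cite{OS70,Fog76}) and apply it at the time scale $n/L$. The use of a random delay and of exponentially small errors to obtain ratio limits goes back to Kingman and Orey \cite{KO64}.

In Section \ref{sec:nomoment} we drop all moment assumptions beyond the mean. The $Q$-process is still obtained from any late event at least as likely as extinction at time $n$. This extends Theorem 1 of \cite{Pen16} to every accessible set $S$.

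The last two sections show that Theorem \ref{thm:main} is optimal. In Section \ref{sec:threshold} we prove a matching lower bound for every critical process with an exponential moment. In Section \ref{sec:infinite} we construct, for each $\alpha<2$, a critical process with a finite moment of order $\alpha$ for which late events of cost $O(\log n)$ force the first generation to diverge.

The total progeny, also studied in \cite{Pen16}, does not define late events and is not treated here. For that conditioning we refer to \cite{ADG18,Ste18,PT25,BS26}.

\subsection{Notation}
We write $\mathbb N=\{0,1,\ldots\}$, $\e_i$ for the unit vectors of $\mathbb R^d$, $\z$ and $\1$ for the constant vectors, $\x^\y=\prod_ix_i^{y_i}$ and $|\x|=\sum_i|x_i|$. A vector is read as a row or a column according to the side on which it multiplies a matrix. Inequalities between vectors, matrices or measures hold entrywise. For a signed measure $\mu$ on $\NN$ we put $\|\mu\|=\sum_\y|\mu(\y)|$. The positive constants $c$ and $C$, and those implied by $O(\cdot)$, may change from line to line. They depend only on the offspring distributions and on the initial state $\x_0\neq\z$, which is fixed throughout.

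\subsection{Multitype GW processes}
Let $(\X_k)_{k\ge0}$ be a $d$-type GW process with $t$-step transition kernel $P_t$ and offspring generating function $\ef=(f_1,\ldots,f_d)$, whose iterates are denoted by $\ef_t$. Let $\M$ be the mean matrix, $\mathbf\Sigma^i$ the covariance matrix of the offspring of type $i$, $T=\inf\{k:\X_k=\z\}$ the extinction time, and $q_i=\PP_{\e_i}(T<\infty)$. The $\sigma$-field $\F_k$ is generated by the family forest up to generation $k$. An individual is \emph{$t$-surviving} if it has descendants $t$ generations later.

\subsection{Basic assumptions}
The following is always in force.
\begin{enumerate}
\item[$(A_1)$] The matrix $\M$ is finite and primitive, the process is nonsingular, and $\q>\z$.
\end{enumerate}
Let $\rho$ be the Perron root of $\M$, and let $\bu,\bv>\z$ be right and left eigenvectors with $\bu\cdot\1=\bu\cdot\bv=1$. We set $\ell(\x)=\x\cdot\bu$, so that $c|\x|\le\ell(\x)\le|\x|$ on $\NN$. There are $\theta\in(0,1)$ and $r_0\ge1$ such that
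\begin{equation}\label{PF}
\rho^{-t}(\M^t)_{ij}=u_iv_j+O(\theta^t),\qquad \rho^{-t}(\M^t)_{ij}\ge c\quad\text{for }t\ge r_0.
\end{equation}
Two further assumptions are used where indicated.
\begin{enumerate}
\item[$(A_2)$] The offspring distributions have finite second moments.
\item[$(A_3)$] There is $\lambda>0$ such that $\EE_{\e_i}(e^{\lambda|\X_1|})<\infty$ for all $i$.
\end{enumerate}

\subsection{The associated process}\label{sec:asso}
If $\rho>1$, the process conditioned on $\{T<\infty\}$ is a subcritical GW process with generating functions $f_i(q_1r_1,\ldots,q_dr_d)/q_i$ (\cite{JL08}). It satisfies $(A_1)$, and also $(A_2)$ because $\q<\1$. All our conditioning events are contained in $\{T<\infty\}$, so replacing the process by this associated process changes none of our statements. In the proofs we therefore assume $\rho\le1$, in which case $T<\infty$ almost surely.

\subsection{Late events and their cost}
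An event $A$ is \emph{$n$-late} if $A\in\sigma(\X_n,\X_{n+1},\ldots)$, $A\subset\{n<T<\infty\}$ and $\PP_{\x_0}(A)>0$. Its cost is
\[
L(A)=1-\log\PP_{\x_0}(A\mid n<T<\infty)\ge1 .
\]
By the Markov property, $\PP_{\x_0}(A\mid\F_n)=\phi(\X_n)$ for some $\phi:\NN\to[0,1]$ with $\phi(\z)=0$. For any such function we put
\[
h_t=P_t\phi,\qquad \g_t=(h_t(\e_1),\ldots,h_t(\e_d)),\qquad G_t=\bv\cdot\g_t,
\]
so that $\g_t\le CG_t\1$. With $H=h_n(\x_0)=\PP_{\x_0}(A)$, the measure $\PP_{\x_0}(\cdot\mid A)$ has density $h_{n-k}(\X_k)/H$ on $\F_k$ for $k\le n$.

\section{Classical results: conditioning on non-extinction}

\subsection{The subcritical Yaglom distribution (\cite{JS67})}\label{sec:sub}
If $\rho<1$, then for every $\x\neq\z$ the law $\PP_\x(\X_t\in\cdot\mid T>t)$ converges to a probability distribution $\nu$ on $\NN\setminus\{\z\}$ which does not depend on $\x$. Under $(A_2)$, $\rho^{-t}\PP_\x(T>t)$ has a positive and finite limit.

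\subsection{The critical exponential law (\cite{JS67}; \cite{AN72}, Chapter V)}\label{sec:crit}
If $\rho=1$ and $(A_2)$ holds, then $\sigma^2=\sum_iv_i\,\bu\cdot\mathbf\Sigma^i\bu$ is positive, and $t\,\PP_\x(T>t)\to2\ell(\x)/\sigma^2$ for every $\x\neq\z$. Given $T>t$, the vector $\X_t/t$ converges in law to $E\bv$, where $E$ is exponential with mean $\sigma^2/2$.

\subsection{The $Q$-process (\cite{Naka78}, Theorem 2)}
If $\rho\le1$, then for fixed $k$ and $\x\neq\z$,
\begin{equation}\label{ratio}
\lim_{n\to\infty}\frac{\PP_\x(T>n-k)}{\PP_{\x_0}(T>n)}=\frac{\ell(\x)}{\rho^k\ell(\x_0)}.
\end{equation}
The $Q$-process is the law $\QQ$ which has density $\rho^{-k}\ell(\X_k)/\ell(\x_0)$ with respect to $\PP_{\x_0}$ on each $\F_k$. Its genealogy is the multitype Kesten tree of \cite{KLPP97}. If $\rho>1$, $\QQ$ is defined from the associated process. For an $n$-late event $A$ and $k\le n$ we set
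\[
d_k(A)=\sup_{B\in\F_k}\big|\PP_{\x_0}(B\mid A)-\QQ(B)\big|.
\]

\section{Conditioning on an arbitrary late event}\label{sec:main}

\begin{theorem}\label{thm:main}
Assume $(A_1)$, and also $(A_2)$ if $\rho\le1$. There are $C<\infty$ and $\vartheta<1$ such that the following holds for all $1\le k\le n$ and every $n$-late event $A$.
\begin{enumerate}
\item[(i)] If $\rho=1$, then
\[
d_k(A)\le C\,\frac kn\,L(A).
\]
The same bound holds for the probability, given $A$, that generation $n$ has more than one ancestor in generation $k$.
\item[(ii)] If $\rho\neq1$, then $d_k(A)\le C\vartheta^{n-k}e^{L(A)}$.
\end{enumerate}
In all cases, if $A_n$ is $n$-late and $L(A_n)=o(n)$, then the process conditioned on $A_n$ converges to the $Q$-process: $d_k(A_n)\to0$ for every $k$.
\end{theorem}

\begin{remark}
The theorem also gives double limits. If $\rho\ne1$ and $A=\{n<T<\infty\}$, letting $k$ and $n-k$ tend to infinity together recovers Theorem 2 of \cite{Pen16}. Exponential rates of this kind are known for other absorbed Markov processes, see \cite{CV17}. If $\rho=1$, $k\to\infty$ and $kL(A)/n\to0$, then by Subsection \ref{sec:crit} the law of $\X_k/k$ given $A$ converges to that of $E^*\bv$, where $E^*$ is the size-biased version of $E$.
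\end{remark}

Lemma \ref{lem:red} reduces (i) to an upper bound on $\g_{t+1}-\g_t$. This bound is proved in Proposition \ref{prop:harnack}, from the regularity estimate of Proposition \ref{prop:reg}. The proof of the theorem ends the section.

We regard the summable functions on $\NN$ as a commutative Banach algebra under convolution. The product is written multiplicatively, and the unit is the Dirac mass $\delta$ at $\z$. Let $\mu_{t,i}=P_t(\e_i,\cdot)$, so that $P_t(\x,\cdot)=\bmu_t^\x$ and $\bmu_{t+1}=\ef(\bmu_t)$. The restriction of $\mu_{t,i}$ to nonzero states is written $\mu^+_{t,i}=a_{t,i}\nu_{t,i}$, where $a_{t,i}=\PP_{\e_i}(T>t)>0$ and $\nu_{t,i}$ is a probability measure. Distinguishing whether one or several children of the ancestor are $t$-surviving, we get
\begin{equation}\label{split}
\bmu^+_{t+1}=\M_t\bmu^+_t+\bbeta_t,
\end{equation}
where $\M_t$ is the Jacobian matrix of $\ef$ at $\ef_t(\z)$, and $\beta_{t,i}\ge0$ is the contribution of the second case. In particular $\g_{t+1}\ge\M_t\g_t$. Since $\ef_t(\z)$ increases to $\1$, the smallest $\eps_t\ge0$ such that $(1-\eps_t)\M\le\M_t\le\M$ decreases to $0$. In the same way we write $h_t=h_t^{(1)}+h_t^{(2)}$, according to whether one or several initial individuals are $t$-surviving:
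\begin{equation}\label{h1}
h^{(1)}_t(\x)=\sum_{i:\,x_i\ge1}x_i\,\ef_t(\z)^{\x-\e_i}g_{t,i},\qquad h^{(2)}_t\ge0 .
\end{equation}

\begin{lemma}\label{lem:red}
Assume $(A_1)$ and $\rho=1$. There are constants $r$, $n_0$ and $C$ with the following property. Let $n\ge n_0$, $1\le k\le n$ and $\eps\ge\eps_{n-k}$, and let $A$ be an $n$-late event such that
\begin{equation}\label{hyp}
\g_{t+1}\le\g_t+\eps(G_t+H)\1\qquad\text{for } n-k\le t\le n+r.
\end{equation}
Then both quantities in Theorem \ref{thm:main}(i) are at most $Ck\eps+\EE_\QQ\big[1-\ef_{n-k}(\z)^{\X_k}\big]$.
\end{lemma}

\begin{proof}
The process is critical and nonsingular, so some type has two or more children with positive probability. By primitivity, any individual may then have two or more descendants $r_0+1$ generations later. We iterate this, and use $r_0$ further generations to prescribe types. This gives $r$ and $\y\ge\x_0$ with $P_r(\e_1,\y)>0$. Choose $n_0$ so that $\ef_{n_0}(\z)^{\y-\x_0}\ge1/2$. We may assume that $k\eps$ is smaller than any given constant.

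For $t$ as in \eqref{hyp} we have $(1-\eps)\M\g_t\le\g_{t+1}$, hence $(\M-\I)\g_t\le C\eps(G_t+H)\1$. This vector is orthogonal to $\bv>\z$, so the bound also holds in absolute value. The matrix $\M-\I$ is injective on the hyperplane orthogonal to $\bv$, which contains $\g_t-G_t\bu$. Therefore
\begin{equation}\label{aligned}
\g_t=G_t\bu+O\big(\eps(G_t+H)\big).
\end{equation}
The scalar product of \eqref{hyp} with $\bv$ gives $G_{t+1}+H\le(1+C\eps)(G_t+H)$, whence
\begin{equation}\label{growth}
G_n+H\le(1+Ck\eps)(G_{n-k}+H),\qquad G_{n+r}\le G_n+C\eps(G_n+H).
\end{equation}

Now split $\g_{n+r}$ according to whether one or several individuals of generation $r$ are $n$-surviving. The first case contributes $\M_{n+r-1}\cdots\M_n\g_n$, so
\[
G_{n+r}\ge(1-\eps)^rG_n+v_1P_r(\e_1,\y)\,h_n^{(2)}(\y).
\]
Moreover $h_n^{(2)}(\y)\ge\ef_n(\z)^{\y-\x_0}h_n^{(2)}(\x_0)$. With \eqref{growth} this yields $h^{(2)}_n(\x_0)\le C\eps(G_n+H)$. By \eqref{h1}, \eqref{aligned} and \eqref{growth},
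\[
H\le\x_0\cdot\g_n+h_n^{(2)}(\x_0)\le\ell(\x_0)G_{n-k}+Ck\eps(G_{n-k}+H).
\]
As $k\eps$ is small, $H\le(1+Ck\eps)\ell(\x_0)G_{n-k}$. Then \eqref{aligned} gives $\g_{n-k}\ge(1-Ck\eps)H\bu/\ell(\x_0)$, and
\[
\frac{h_{n-k}(\X_k)}{H}\ge\frac{h^{(1)}_{n-k}(\X_k)}{H}\ge(1-Ck\eps)\,\ef_{n-k}(\z)^{\X_k}\,\frac{\ell(\X_k)}{\ell(\x_0)}.
\]
The right side lies below the densities of both $\PP_{\x_0}(\cdot\mid A)$ and $\QQ$ on $\F_k$, and its expectation is at least $1-Ck\eps-\EE_\QQ[1-\ef_{n-k}(\z)^{\X_k}]$. The expectation of the middle term is the conditional probability of a single ancestor. Both claims follow.
\end{proof}

We record some consequences of $(A_2)$ when $\rho=1$. By Subsection \ref{sec:crit}, $c/t\le a_{t,i}\le C/t$ for $t\ge1$. The second derivatives of $\ef$ are bounded, so $\eps_t\le C/t$. Together with \eqref{PF} and \eqref{split}, this gives for large $t$ and all $i,j$
\begin{equation}\label{dom}
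\M_{t+r-1}\cdots\M_t\ge c\,\M^r\quad(0\le r\le2t),\qquad\quad \mu^+_{t+r,i}\ge c\,\mu^+_{t,j}\quad(r_0\le r\le2t).
\end{equation}
We measure the deviation from the typical type proportions by $W(\x)=\|\x-\ell(\x)\bv\|_2^2$. We have $\X_t=\X_0\M^t+\sum_{s=1}^t(\X_s-\X_{s-1}\M)\M^{t-s}$, where the martingale differences $\X_s-\X_{s-1}\M$ have second moments at most $C\ell(\x)$ under $\PP_\x$. By \eqref{PF},
\begin{equation}\label{moments}
\EE_\x\big[\ell(\X_t)^2\big]\le\ell(\x)^2+Ct\,\ell(\x),\qquad P_tW\le C\theta^{2t}W+C\ell .
\end{equation}

\begin{proposition}\label{prop:reg}
Assume $(A_1)$, $(A_2)$ and $\rho=1$. There is $m_0$ such that, for all $m\ge m_0$ and $\x\neq\z$,
\[
\|P_{m+1}(\x,\cdot)-P_m(\x,\cdot)\|\le C\Big(1+\sqrt{W(\x)/\ell(\x)}\Big)\frac{|\x|}{m(m+|\x|)} .
\]
\end{proposition}

\begin{proof}
Put $\eta_{t,i}=\mu_{t,i}-\delta=a_{t,i}(\nu_{t,i}-\delta)$. For $0\le\lambda\le1$, the coordinates of $\delta\1+\lambda\bet_t$ are probability measures. Taylor's formula applied to $\bmu_{t+1}=\ef(\bmu_t)$ gives
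\begin{gather}
\eta_{t+1,i}=\sum_j\eta_{t,j}\int_0^1\partial_jf_i(\delta\1+\lambda\bet_t)\,d\lambda,\label{taylor1}\\
\bet_{t+1}=\M\bet_t+\bka_t,\qquad\kappa_{t,i}=\sum_{j,l}\eta_{t,j}\eta_{t,l}\int_0^1(1-\lambda)\,\partial_{jl}f_i(\delta\1+\lambda\bet_t)\,d\lambda.\label{taylor2}
\end{gather}
By $(A_2)$, all these integrals have norm at most $C$.

\emph{Smoothing.} Call a measure admissible if it is a convex combination of $\mu_{m,i}$ and $\mu_{m+1,i}$ for some $i$. We claim that if $\Pi$ is a product of $N$ admissible measures and $m/2\le t,t'\le m+1$, then
\begin{equation}\label{smooth}
\|\eta_{t,j}\Pi\|\le\frac{C}{\sqrt{m(m+N)}},\qquad\|\eta_{t,j}\eta_{t',l}\Pi\|\le\frac{C}{m(m+N)}.
\end{equation}
Suppose first that $t\le m-r_0$, and write $\nu=\nu_{t,j}$. By \eqref{dom}, every admissible measure dominates $\frac12\delta+c\,a_{t,j}\nu$, and hence $p(\delta+\nu)/2$ with $p=c/m$. So $\Pi$ is a mixture of measures $((\delta+\nu)/2)^K\Pi'$, where $\Pi'$ is a probability measure and $K$ is binomial with parameters $N$ and $p$. The binomial coefficients are unimodal, so
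\[
\Big\|(\nu-\delta)\Big(\frac{\delta+\nu}2\Big)^K\Big\|\le2\max_s\binom Ks2^{-K}\le\frac2{\sqrt{K+1}} .
\]
Since $\EE[(K+1)^{-1}]\le\min(1,1/(Np))$ and $a_{t,j}\le C/m$, the first bound in \eqref{smooth} follows. It extends to $t>m-r_0$ by at most $r_0+1$ applications of \eqref{taylor1}. The second bound follows from the first by splitting $\Pi$ into two halves.

\emph{Interpolation.} Let $\mathbf D=\bet_{m+1}-\bet_m$ and $\bpi_\lambda=\bmu_m+\lambda\mathbf D$. Then
\[
\bmu_{m+1}^\x-\bmu_m^\x=\int_0^1\sum_{i:\,x_i\ge1}x_iD_i\,\bpi_\lambda^{\x-\e_i}\,d\lambda .
\]
Let $\y\in\{0,1\}^d$ be the indicator of the support of $\x$, and let $\Pi=\bpi_\lambda^{\x-\y}$. This is a product of $N\ge|\x|-d$ admissible measures, and $m+N\ge(m+|\x|)/2$ for large $m$. If $x_i\ge1$, then $\bpi_\lambda^{\x-\e_i}-\Pi=(\bpi_\lambda^{\y-\e_i}-\delta)\Pi$. By telescoping, $\bpi_\lambda^{\y-\e_i}-\delta$ is a sum of at most $d$ terms, each of which is $(1-\lambda)\eta_{m,j}+\lambda\eta_{m+1,j}$ times a probability measure. By \eqref{smooth}, the integrand therefore differs from $(\x\cdot\mathbf D)\Pi$ by at most $C|\x|/(m(m+|\x|))$ in norm.

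With $m'=\lceil m/2\rceil$, \eqref{taylor2} gives
\[
\mathbf D=(\M-\I)\M^{m-m'}\bet_{m'}+\sum_{t=m'}^{m-1}(\M-\I)\M^{m-1-t}\bka_t+\bka_m .
\]
Here $(\M-\I)\M^s=O(\theta^s)$ and $\x(\M-\I)=(\x-\ell(\x)\bv)(\M-\I)$. Applying \eqref{smooth} again,
\[
\|(\x\cdot\mathbf D)\Pi\|\le\frac{C\theta^{m/2}\sqrt{W(\x)}}{\sqrt{m(m+|\x|)}}+\frac{C|\x|}{m(m+|\x|)} .
\]
Finally $\theta^{m/2}\sqrt{m(m+|\x|)/|\x|}\le\theta^{m/2}(m+1)\le C$, so the first term has the required form.
\end{proof}

The next inequality is the core of the proof. Its error term can be made exponentially small, at a price which is only linear in the multiplicative factor.

\begin{proposition}\label{prop:harnack}
Assume $(A_1)$, $(A_2)$ and $\rho=1$. For every $\phi:\NN\to[0,1]$ with $\phi(\z)=0$, and all integers $1\le J\le ct$,
\[
\g_{t+1}\le\Big(1+\frac{CJ}t\Big)\g_t+\frac{CJ}{t^2}\,e^{-J/100}\,\1 .
\]
\end{proposition}

\begin{proof}
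All kernels are restricted to $\NN\setminus\{\z\}$, and $P_s\ell=\ell$ for all $s$. Let $m=\lfloor t/(4J)\rfloor$ and $b=\lfloor\tau m\rfloor$, where the constant $\tau\in(0,1]$ is chosen below. By decreasing $c$ we may assume that $m$ and $b$ are large, and that $b\ge c't/J$ for a constant $c'>0$. By \eqref{moments},
\begin{equation}\label{drift}
(P_m+P_{m+b})W\le\tfrac14W+C_0\ell
\end{equation}
for a constant $C_0$ which does not depend on $\tau$. Put $\omega=1/(100C_0)$ and $\Phi=\ell+\omega W$. Call a state good if $\omega W\le\ell$.

\emph{Step 1: a common part.} Let $R(\x,\y)=\min_{0\le j\le b}P_{m+j}(\x,\y)$ if $\x$ is good, and $R(\x,\y)=0$ otherwise. For good $\x$, Proposition \ref{prop:reg} shows that the positive measure $P_m(\x,\cdot)-R(\x,\cdot)$ has mass at most
\[
\sum_{j=0}^{b-1}\|P_{m+j+1}(\x,\cdot)-P_{m+j}(\x,\cdot)\|\le\frac{C\tau|\x|}{m+|\x|}.
\]
By the Cauchy-Schwarz inequality and \eqref{moments}, the integral of $\ell$ against this measure is at most $C\sqrt\tau\,\ell(\x)$. We fix $\tau$ so that $R\ell\ge\ell/2$ on good states.

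\emph{Step 2: a random delay.} Let $\chi(j)=e^{-j/b}/((b+1)Z)$ for $0\le j\le b$, where $Z$ makes $\chi$ a probability distribution, and let $B=\sum_j\chi(j)P_j$. For $0\le j\le b$ we have $RP_j\le P_{m+b-j}P_j=P_{m+b}$. Hence
\[
P_{m+b}=RB+R',\qquad R'\ge0,\qquad R\ell+R'\ell=\ell .
\]
Let $U_j$ be the sum of all products of $J$ kernels, of which $j$ are equal to $R$ and the others to $R'$. Since $B$ commutes with $P_{m+b}$, any kernel $U$ satisfies $UB^jP_{m+b}=UP_{m+b}B^j=URB^{j+1}+UR'B^j$. By induction on the number of factors,
\[
P_{J(m+b)}=\sum_{j=0}^JU_jB^j .
\]
Put $s=t-J(m+b)\ge t/2$, and let $\chi_j$ be the $j$-th convolution power of $\chi$. Applying this identity to $h_{s+1}$ and to $h_s$ gives
\begin{equation}\label{diff}
h_{t+1}-e^{1/b}h_t=\sum_{j=0}^JU_j\psi_j,\qquad\psi_j=\sum_{r\ge0}\big(\chi_j(r-1)-e^{1/b}\chi_j(r)\big)h_{s+r}.
\end{equation}

\emph{Step 3: the delay is smooth.} We claim that, with $\zeta=24/25$,
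\begin{equation}\label{psi}
\psi_j\le\frac{C}{bt}\,\zeta^j\,\ell\qquad(0\le j\le J).
\end{equation}
For $j=0$, Proposition \ref{prop:reg} at the states $\e_i$ gives $\psi_0(\y)\le\sum_iy_i\|\mu_{s+1,i}-\mu_{s,i}\|\le C\ell(\y)/t^2$. For $j\ge1$, let $w_j$ be the law of a sum of $j$ independent uniform variables on $\{0,\ldots,b\}$. It is symmetric about $jb/2$, unimodal, and bounded by $1/(b+1)$. We have
\[
\chi_j(r-1)-e^{1/b}\chi_j(r)=Z^{-j}e^{-(r-1)/b}\big(w_j(r-1)-w_j(r)\big),
\]
which can be positive only if $r-1\ge jb/2$. The positive parts therefore sum to at most $(Ze^{1/2})^{-j}/(b+1)$. If $Y$ is uniform on $\{0,\ldots,b\}$, then
\[
Ze^{1/2}=\EE\cosh\frac{Y-b/2}b\ge1+\frac{\mathrm{Var}\,Y}{2b^2}\ge\frac{25}{24}.
\]
Since $h_{s+r}(\y)\le\PP_\y(T>s)\le C\ell(\y)/t$, this proves \eqref{psi}.

\emph{Step 4: the delay is used often.} We have $R\le P_m$ and $R'\le P_{m+b}$, so \eqref{drift} gives
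\[
(\zeta R+R')\Phi\le\frac{101}{100}\,\ell-\frac1{25}R\ell+\frac\omega4W\le\frac{99}{100}\,\Phi .
\]
The last inequality uses $R\ell\ge\ell/2$ on good states, and $\ell<\omega W$ on the others. Consequently
\[
\sum_{j=0}^J\zeta^jU_j\ell=(\zeta R+R')^J\ell\le e^{-J/100}\Phi .
\]
We insert this and \eqref{psi} in \eqref{diff}, and evaluate at the states $\e_i$. Since $1/b\le CJ/t$, the proposition follows.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
(i) Write $L=L(A)$. We may assume that $kL/n$ is smaller than any given constant. Then $n$ is large, $k\le n/2$, and Proposition \ref{prop:harnack} applies with $J=\lceil100L\rceil$ for all $t\ge n/2$. Since $H=e^{1-L}\PP_{\x_0}(T>n)\ge ce^{-L}/n$, it gives \eqref{hyp} with $\eps=CL/n$, and we may take $\eps\ge\eps_{n-k}$. By \eqref{moments},
\[
\EE_\QQ\big[1-\ef_{n-k}(\z)^{\X_k}\big]\le\EE_\QQ[\X_k\cdot\ba_{n-k}]\le\frac Cn\,\EE_{\x_0}\big[\ell(\X_k)^2\big]\le\frac{Ck}n .
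\]
Lemma \ref{lem:red} concludes.

(ii) By Subsection \ref{sec:asso} we may assume $\rho<1$. Let $K$ be the number of $t$-surviving initial individuals. Then
\[
|h_t(\x)-\x\cdot\g_t|\le\EE_\x[K(K-1)]\le(\x\cdot\ba_t)^2\le C|\x|^2\rho^{2t}.
\]
Hence $\g_{t+1}=\M\g_t+O(\rho^{2t})$. Fix $\vartheta\in(\max(\theta,\rho),1)$. By \eqref{PF}, $\rho^{-t}\g_t=\gamma\bu+O(\vartheta^t)$ for some number $\gamma=\gamma(\phi)$, with an error uniform in $\phi$. Since $\EE_{\x_0}[|\X_k|^2]\le C\rho^k$ under $(A_2)$,
\[
\EE_{\x_0}\big|h_{n-k}(\X_k)-\gamma\rho^{n-k}\ell(\X_k)\big|\le C\rho^n\vartheta^{n-k}.
\]
In particular $|H-\gamma\rho^n\ell(\x_0)|\le C\rho^n\vartheta^{n-k}$. Comparing the two densities gives $d_k(A)\le C\rho^n\vartheta^{n-k}/H$, and $H\ge c\rho^ne^{-L(A)}$ by Subsection \ref{sec:sub}.
\end{proof}

\section{Conditioning on reaching an arbitrary set}\label{sec:nomoment}

In this section only $(A_1)$ is assumed. As in \cite{Pen16}, a set $S\subset\NN\setminus\{\z\}$ is accessible if the process reaches it with positive probability from every nonzero state.

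\begin{theorem}\label{thm:nomoment}
Assume $(A_1)$. Let $A_n$ be $n$-late events such that
\begin{equation}\label{likely}
\liminf_{n\to\infty}\frac{\PP_{\x_0}(A_n)}{\PP_{\x_0}(T=n)}>0 .
\end{equation}
Then $d_k(A_n)\to0$ for every $k$. Condition \eqref{likely} holds for $A_n=\{\X_n\in S,\ T<\infty\}$ whenever $S$ is accessible.
\end{theorem}

\begin{proof}
We may assume $\rho\le1$. Let $\phi_n$ be the function attached to $A_n$.

\emph{The subcritical case.} By \eqref{ratio}, condition \eqref{likely} says that $\PP_{\x_0}(A_n\mid T>n)$ is bounded away from $0$. By Subsection \ref{sec:sub} and Scheff\'e's lemma, $h_{n-k}(\x)=\PP_\x(T>n-k)(\nu(\phi_n)+o(1))$ for fixed $k\ge0$ and $\x$. Thus $\nu(\phi_n)$ is bounded away from $0$, and $h_{n-k}(\x)/H$ tends to the limit in \eqref{ratio}. A second use of Scheff\'e's lemma gives $d_k(A_n)\to0$.

\emph{The critical case.} Let $\alpha_t=\bv\cdot\ba_t$ and $\Delta_t=\alpha_t-\alpha_{t+1}$. We shall prove that, uniformly in $\phi$,
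\begin{equation}\label{goal}
\g_{t+1}-\g_t=o(G_t+\Delta_t)\qquad(t\to\infty).
\end{equation}
Let $\Z_t\in\NN$ count the $t$-surviving children of the ancestor, type by type. Then $\sum_iv_i\EE_{\e_i}|\Z_t|=\alpha_t$ and $\sum_iv_i\PP_{\e_i}(\Z_t\neq\z)=\alpha_{t+1}$. Hence $\Delta_t=\sum_iv_i\EE_{\e_i}(|\Z_t|-1)^+$, which is positive and nonincreasing in $t$. Moreover
\begin{equation}\label{betaZ}
\EE_{\e_i}\big[|\Z_t|;\,|\Z_t|\ge2\big]\le C\Delta_t,\qquad\beta_{t,i}=\EE_{\e_i}\big[\bnu_t^{\Z_t};\,|\Z_t|\ge2\big].
\end{equation}

Fix $j\ge1$. We first check that
\begin{equation}\label{slow}
a_{t,i}/a_{t-j,i}\to1,\qquad\|\nu_{t,i}-\nu_{t-j,i}\|\to0 .
\end{equation}
Given $\eps>0$, choose $r$ large and put $s=t-j-r$. By \eqref{PF} and \eqref{split}, for large $t$ and both $t'\in\{t-j,t\}$,
\[
\mu^+_{t',i}\ge(1-\eps)u_i\,\bv\cdot\bmu^+_s,\qquad a_{t',i}\le(\M^{t'-s}\ba_s)_i\le(1+\eps)u_i\alpha_s .
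\]
The measure $\bv\cdot\bmu_s^+$ has mass $\alpha_s$, so \eqref{slow} follows.

The vector $\Z_t$ is obtained from $\Z_{t-j}$ by deleting each child independently, with a probability at most $\eps'_t=\max_i(1-a_{t,i}/a_{t-j,i})\to0$. On the event that a given child is kept, $|\Z_t|-1$ counts the other children that are kept. Hence $\Delta_t\ge(1-\eps_t')^2\Delta_{t-j}$, and $\Delta_t\sim\Delta_{t-j}$. By \eqref{betaZ} and \eqref{slow},
\[
\|\beta_{t,i}-\beta_{t-j,i}\|\le\EE_{\e_i}\big[|\Z_{t-j}|;\,|\Z_{t-j}|\ge2\big]\Big(2\eps_t'+\max_l\|\nu_{t,l}-\nu_{t-j,l}\|\Big)=o(\Delta_t).
\]
Put $b_t=\sum_iv_i\beta_{t,i}(\phi)$. By \eqref{split}, $G_{t+1}\ge(1-\eps_t)G_t+b_t$. So for each fixed $j$ and large $t$,
\[
G_t\ge\tfrac12(b_{t-1}+\cdots+b_{t-j})\ge\tfrac j2\,b_t-o(\Delta_t).
\]
As $j$ is arbitrary, $b_t=o(G_t+\Delta_t)$, and \eqref{split} becomes $\g_{t+1}=\M\g_t+o(G_t+\Delta_t)$. In particular $G_{t+1}+\Delta_{t+1}\sim G_t+\Delta_t$. For each fixed $j$ we obtain
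\[
\g_{t+1}-\g_t=(\M-\I)\M^j\g_{t-j}+o(G_t+\Delta_t)=\big(O(\theta^j)+o(1)\big)(G_t+\Delta_t),
\]
which proves \eqref{goal}.

For the particular function $\phi(\y)=\PP_\y(T=1)$ we have $G_t=\Delta_t$. So \eqref{h1}, \eqref{split} and \eqref{PF} give, for large $n$,
\[
\PP_{\x_0}(T=n)=h_{n-1}(\x_0)\ge c\,\Delta_{n-1-r_0}\ge c\,\Delta_n .
\]
Return to $\phi_n$. By \eqref{likely}, the ratio $\Delta_t/H$ is bounded uniformly in $t\ge n-k$ and large $n$. Hence \eqref{goal} gives \eqref{hyp} with $\eps\to0$. Lemma \ref{lem:red} and dominated convergence yield $d_k(A_n)\to0$.

\emph{Accessible sets.} Let $\phi$ be the indicator of $S$, and let $\mathbf d_t=\ef_{t+1}(\z)-\ef_t(\z)$. The derivatives of $\ef$ are nondecreasing, so $\mathbf d_t\le\M_t\mathbf d_{t-1}$, whereas $\g_{t+1}\ge\M_t\g_t$. The process survives any given number of generations with positive probability, and $S$ is accessible. So $\g_s\ne\z$ for arbitrarily large $s$, and then $\g_{s+r_0}>\z$. For some $c_S>0$ the inequality $\g_t\ge c_S\mathbf d_{t-1}$ thus holds at $t=s+r_0$, and by induction at all later times. By \eqref{h1}, for large $n$,
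\[
\PP_{\x_0}(\X_n\in S)\ge\tfrac12\,\x_0\cdot\g_n\ge\tfrac12c_S\,\x_0\cdot\mathbf d_{n-1}\ge\tfrac12c_S\,\PP_{\x_0}(T=n).\qedhere
\]
\end{proof}

\section{Conditioning on a growing threshold}\label{sec:threshold}

We now show that the order $kL/n$ in Theorem \ref{thm:main} is attained by the events
\[
A_{n,s}=\{\X_n\cdot\bu>s\},\qquad s\ge0 .
\]

\begin{theorem}\label{thm:lower}
Assume $(A_1)$, $(A_3)$ and $\rho=1$. There are $k_0$, $L_0$ and $c>0$ such that, whenever $k\ge k_0$, $L\ge L_0$ and $kL\le n$, some $s\ge0$ satisfies
\[
L(A_{n,s})\le L\qquad\text{and}\qquad d_k(A_{n,s})\ge c\,\frac kn\,L .
\]
\end{theorem}

\begin{remark}
For such a process and a sequence $L_n\ge1$, all $n$-late conditionings of cost at most $L_n$ lead to the $Q$-process if and only if $L_n=o(n)$. For the necessity, take $k=k_0$ and $L=\min(L_n,n/k_0)$ along a subsequence on which $L_n/n$ stays away from $0$.
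\end{remark}

We first estimate the cost of these events. Only second moments are needed for this.

\begin{proposition}\label{prop:threshold}
Assume $(A_1)$, $(A_2)$ and $\rho=1$. For large $n$ and $0\le s\le n^2/2$ we have $L(A_{n,s})\le C(1+s/n)$. Consequently, for large $n$ and every $s$ such that $\PP_{\x_0}(A_{n,s})>0$,
\[
d_k(A_{n,s})\le C\,\frac{k(n+s)}{n^2}\qquad(1\le k\le n).
\]
\end{proposition}

\begin{proof}
Suppose that $n/2\le t\le n$, and that $\pi$ is a positive measure with $\mu^+_{t,i}\ge\pi$ for all $i$. By \eqref{split} and \eqref{dom}, $\mu^+_{t',i}\ge c\pi$ for all $i$ and $t\le t'\le n$. If $i_0$ is a type that can have two or more children, it follows that $\beta_{t',i_0}\ge c\pi^2$. For $2r_0\le r\le n-t$, iterating \eqref{split} gives
\begin{equation}\label{double}
\bmu^+_{t+r}\ge\sum_{t'=t}^{t+r-1-r_0}\M_{t+r-1}\cdots\M_{t'+1}\bbeta_{t'}\ge c\,r\,\pi^2\,\1 .
\end{equation}

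Start from $t=\lceil n/2\rceil$ and $\pi=(y_0/n)\nu$, where $\nu=\nu_{t-r_0,1}$ and $y_0$ is a positive constant provided by \eqref{dom}. Let $2^J\le n$. We apply \eqref{double} successively with $r=\lfloor n/(4(j+1)^2)\rfloor$ for $j=0,\ldots,J-1$. For large $n$ these durations exceed $2r_0$ and sum to less than $n-t$. After $j$ steps the lower bound is $(y_j/n)\nu^{2^j}$, where $y_{j+1}=c(j+1)^{-2}y_j^2$. Since $\sum_j2^{-j}\log(j+1)<\infty$, we have $\log y_J\ge-C2^J$. By \eqref{h1},
\[
P_n(\x_0,\cdot)\ge\frac cn\,e^{-C2^J}\nu^{2^J}.
\]
By Subsection \ref{sec:crit}, $\nu(\ell>n)\ge c$, so $\nu^{2^J}(\ell>2^Jn)\ge c^{2^J}$. Taking the smallest $J\ge0$ with $2^J\ge s/n$ proves the first claim. The second follows from Theorem \ref{thm:main} if $s\le n^2/2$, and is trivial otherwise.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:lower}]
Let $\lambda=\tau L/n$ and $L_0=1/\tau$, so that $\lambda n\ge1$ and $\lambda k\le\tau$. The constant $\tau>0$ is small and is chosen last. The other constants do not depend on it.

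\emph{An exponential tilt.} Let $F_i(\w)=\log\EE_{\e_i}(e^{\w\cdot\X_1})$. Near $\z$ we have $F_i(\w)=(\M\w)_i+\frac12\w\cdot\mathbf\Sigma^i\w+O(|\w|^3)$. For $\lambda_0>0$ put $\w_0=\lambda_0\bu$, $\w_{t+1}=\mathbf F(\w_t)$ and $\lambda_t=\bv\cdot\w_t$. Then $\EE_\x(e^{\lambda_0\ell(\X_t)})=e^{\x\cdot\w_t}$. By Jensen's inequality, $\w_t\ge\z$ and $\lambda_t$ is nondecreasing. As long as $\lambda_t$ is below a small constant, \eqref{PF} gives $\w_t-\lambda_t\bu=O(\sum_{j<t}\theta^{t-j}\lambda_j^2)$, and hence $\lambda_{t+1}=\lambda_t+\frac12\sigma^2\lambda_t^2+O(\lambda_t^3)$. In this range,
\begin{equation}\label{orbit}
\w_t=\lambda_t\bu+O(\lambda_t^2),\qquad\frac{\sigma^2}4\le\frac1{\lambda_t}-\frac1{\lambda_{t+1}}\le\sigma^2 .
\end{equation}
By continuity we can choose $\lambda_0$ so that $\lambda_n=\lambda$. Then $c/n\le\lambda_0\le C/n$. Let $Z=e^{\x_0\cdot\w_n}-1\ge(1-C\lambda)\lambda\ell(\x_0)$, and define the probability measures
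\[
\widetilde\PP=\frac{e^{\lambda_0\ell(\X_n)}-1}{Z}\,\PP_{\x_0}=\int_0^\infty\PP_{\x_0}(\cdot\mid A_{n,s})\,\varpi(ds),\qquad\varpi(ds)=\frac{\lambda_0e^{\lambda_0s}}Z\,\PP_{\x_0}(A_{n,s})\,ds .
\]

\emph{The tilt is visible at time $k$.} Let $B=\{\ell(\X_k)\le\sigma^2k/20\}$. By Subsection \ref{sec:crit}, $\QQ(B)\ge c$ if $k_0$ is large. The density of $\widetilde\PP$ on $\F_k$ is $(e^{\X_k\cdot\w_{n-k}}-1)/Z$, and $\lambda_{n-k}\le\lambda/(1+\sigma^2\lambda k/4)$ by \eqref{orbit}. Using $e^x-1\le xe^x$, we get
\[
\frac{\widetilde\PP(B)}{\QQ(B)}\le\frac{(1+C\lambda)\,e^{\sigma^2\lambda k/10}}{1+\sigma^2\lambda k/4}\le e^{-\sigma^2\lambda k/20}
\]
if $k_0$ is large and $\tau$ is small. Hence, for a constant $c_1>0$,
\begin{equation}\label{signal}
\int d_k(A_{n,s})\,\varpi(ds)\ge c_1\lambda k .
\end{equation}

\emph{High thresholds contribute little.} Let $j=\lfloor1/(2\sigma^2\lambda)\rfloor$, which is large when $\tau$ is small. By \eqref{orbit}, $\lambda_{n+j}\le2\lambda$ and $\lambda_0+\sigma^2j\lambda_0^2/4\le\lambda_j\le2\lambda_0$. Thus $\w_j\ge(\lambda_0+\gamma)\bu$ with $\gamma=c/(\lambda n^2)$. By the monotonicity of $\mathbf F$,
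\[
\int e^{\gamma s}\,\varpi(ds)\le\frac{\EE_{\x_0}(e^{(\lambda_0+\gamma)\ell(\X_n)})-1}Z\le\frac{e^{\x_0\cdot\w_{n+j}}-1}Z\le C .
\]
For $D\ge1$, Proposition \ref{prop:threshold} then gives
\[
\int_{s>D\lambda n^2}d_k(A_{n,s})\,\varpi(ds)\le\frac{Ck}{n^2}\int_{s>D\lambda n^2}s\,\varpi(ds)\le Ce^{-cD}\lambda k .
\]
Fix $D$ so that this is at most $c_1\lambda k/2$. By \eqref{signal}, some $s\le D\lambda n^2$ satisfies $d_k(A_{n,s})\ge c_1\lambda k/2=c_1\tau kL/(2n)$. For small $\tau$ we have $s\le n^2/2$, and Proposition \ref{prop:threshold} gives $L(A_{n,s})\le C(1+D)\tau L\le L$.
\end{proof}

\section{Conditioning under infinite variance}\label{sec:infinite}

Without a second moment, a population may shrink almost deterministically for a long time. Its size then reveals its age, and a late event can dictate what happened in the first generation.

\begin{theorem}\label{thm:infinite}
For every $\alpha\in(1,2)$ there is a critical monotype GW process with a finite offspring moment of order $\alpha$, together with times $n_i\to\infty$ and intervals $I_i\subset[1,\infty)$, such that the following holds. The events $A_i=\{X_{n_i}\in I_i\}$ have cost $O(\log n_i)$ under $\PP_1$, and $X_1$ tends to infinity in probability given $A_i$. In particular $d_1(A_i)\to1$.
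\end{theorem}

\begin{proof}
Choose an integer $\kappa\ge5$ with $\alpha(\kappa+4)<2\kappa+2$. Let $n_1$ be large, $n_{i+1}=2^{n_i}$, $a_i=n_i^{\kappa+4}$ and $x_i=n_i^{2\kappa}$. The offspring variable $\xi$ satisfies
\[
\PP(\xi=a_i)=n_i^{-2\kappa-2},\qquad\PP(\xi=x_i)=n_i^{-6\kappa},
\]
and its remaining mass is put on $\{0,2\}$ so that $\EE\xi=1$. Then $\EE\xi^\alpha<\infty$. We let $i\to\infty$ and drop it from the notation.

Put $\eps=\EE[\xi;\,\xi\ge a]\sim n^{2-\kappa}$, so that $n\eps\to0$. Let $(Y_t)$ be the GW process started from $x$ with offspring variable $\xi1_{\{\xi<a\}}$. This variable has mean $1-\eps$ and second moment at most $n$. For $t\le n$ we have $\mathrm{Var}\,Y_t\le xn^2$, and Chebyshev's inequality gives
\begin{equation}\label{cheb}
\PP\big(|Y_t-x(1-\eps)^t|\ge x\eps/3\big)\le\frac{9n^2}{x\eps^2}=O(n^{-2}).
\end{equation}
Let $I=[x/2,y]$ with $y=x(1-\eps)^{n-1}+x\eps/3$. Given $X_1=x$, we can couple the two processes so that $X_n=Y_{n-1}$ outside an event of probability at most $nx\,\PP(\xi\ge a)=O(1/n)$. By \eqref{cheb},
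\[
\PP_1(X_1=x,\ X_n\in I)\sim n^{-6\kappa}.
\]
It remains to show that $\PP_1(X_1\neq x,\ X_n\in I)=o(n^{-6\kappa})$. On this event one of three cases occurs.
\begin{itemize}
\item Some individual of a generation before $n$ has more than $x$ children. This has probability at most $n\,\PP(\xi>x)\le n2^{-n}$.
\item Some individual of a generation $t\in[1,n-1]$ has exactly $x$ children, and $X_n\le y$. The number of its descendants in generation $n$ dominates a copy of $Y_{n-1-t}$, whose mean is at least $x(1-\eps)^{n-2}\ge y+x\eps/3$. By \eqref{cheb} and a union bound, this case has probability $n\cdot n^{-6\kappa}\cdot O(n^{-2})$.
\item All individuals of the generations before $n$ have at most $a$ children, and $X_n\ge x/2$. The variable $\xi'=\xi1_{\{\xi\le a\}}$ has mean at most $1$ and second moment at most $2n^6$. So $\log\EE e^{\lambda\xi'}\le\lambda(1+2n^6/a)$ for $0\le\lambda\le1/a$. Since $(1+2n^6/a)^n\le2$, the GW process $X'$ with offspring variable $\xi'$ satisfies $\EE_1e^{X_n'/(2a)}\le e^{1/a}$. This case has probability at most $e^{1/a-x/(4a)}\le e^{1-n/4}$.
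\end{itemize}
Each of the three bounds is $o(n^{-6\kappa})$.
\end{proof}

\begin{remark}
The offspring distribution in this example is very irregular. We do not know whether Theorem \ref{thm:main}(i) extends to offspring distributions with infinite variance and regularly varying tails.
\end{remark}

\end{document}
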